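\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}
\newcommand{\eps}{\epsilon}

\title{A short proof of the testability of the Boolean rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Parnas, Ron and Shraibman that having Boolean
rank at most $d$ can be tested non-adaptively, with one-sided error, using
$\tilde{O}(d^4/\eps^6)$ queries.

The proof compares the input matrix with a union of $d$ explicit rectangles, and then
uses a single induction on the size of the sample. It is self-contained, and gives the
stronger bound of $O(d^4\log^2(2d)/\eps^4)$ queries.
\end{abstract}

\section{Introduction}

A \emph{rectangle} in a $(0,1)$-matrix $M$ is a set of entries $R\times C$, where $R$ is
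a set of rows and $C$ is a set of columns, either of which may be empty. It is a
\emph{$1$-rectangle} of $M$ if $M[x,y]=1$ for all $(x,y)\in R\times C$. The
\emph{Boolean rank} of $M$ is the least number of $1$-rectangles whose union contains
every $1$-entry of $M$.

In graph theory this parameter is known as the biclique cover number, and its logarithm
is the non-deterministic communication complexity of $M$ (see~\cite{KN97}). It is NP-hard
even to approximate~\cite{CHHK14}, which makes it natural to ask what can be learned
about it from a few entries of the matrix.

\subsection{Property testing of the Boolean rank}

Let $d\geq 1$ be an integer and let $0<\eps\leq 1$. We call $M$ \emph{$\eps$-far} from
Boolean rank at most $d$ if every $(0,1)$-matrix of the same dimensions and of Boolean
rank at most $d$ disagrees with $M$ on at least an $\eps$-fraction of the entries. A
\emph{one-sided error testing algorithm}~\cite{RS96,GGR98} receives $d$ and $\eps$ and may
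query entries of $M$. It must always accept when the Boolean rank is at most $d$, and must
reject an $\eps$-far matrix with probability at least $2/3$. It is \emph{non-adaptive} if
its queries do not depend on the answers it receives.

\paragraph{The Boolean rank.}
Parnas, Ron and Shraibman~\cite[Theorem~1]{PRS} proved that it suffices to check the
Boolean rank of a random submatrix with $\tilde{O}(d^4/\eps^6)$ entries. Their analysis is
based on \emph{skeletons}, which are partial covers built one entry at a time, and on
entries that are \emph{beneficial} for a skeleton. It has three parts. The first extracts
from an accepted sample a skeleton for which no sampled entry is beneficial. The second
takes a skeleton with few beneficial entries, modifies $M$ according to three rules, and
verifies by a case analysis that the outcome has rank at most $d$. The third bounds the
size and the number of the skeletons in a sample, and takes a union bound over them.

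Bshouty~\cite[footnote in Section~1.2]{Bsh23}, citing a personal communication, noted that
two of the three rules can be replaced by a single one. This improves the bound to
$\tilde{O}(d^4/\eps^4)$ and leaves the rest of the analysis in place. It is the simplest
earlier proof that we know of, and its bound is the best one listed in the
survey~\cite{Par26a}.

\paragraph{The binary rank.}
Requiring the rectangles to be disjoint gives the binary rank, for which the algorithms
in~\cite{PRS,Bsh23} make a number of queries exponential in $d$. Parnas~\cite{Par26b}
recently obtained a polynomial bound with an adaptive two-sided error algorithm, and
Bshouty~\cite{Bsh26} gave a non-adaptive one-sided error algorithm with
$\tilde{O}(d^4/\eps^2)$ queries. The latter proof describes a factorization by bases of
real vector spaces, and so does not apply directly to the Boolean rank.

\paragraph{Relation to coloring and satisfiability.}
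Having Boolean rank at most $d$ is a constraint satisfaction problem over an alphabet of
size $2^d$, with one variable for each row and each column. For such problems the
algorithm of Blais and Seth~\cite{BS24} samples $\tilde{O}(2^d/\eps)$ variables, and that
of Bernasconi et al.~\cite{BCCFM26}, which builds on~\cite{BHHS11}, samples
$\tilde{O}(d^2/\eps^7)$ variables. Neither bound implies the theorem of~\cite{PRS}. We do
use a general principle from this area: on a far input, a new sample point is likely to
restrict the remaining choices substantially, however it is handled. This principle appears
in the work on graph coloring of Goldreich, Goldwasser and Ron~\cite{GGR98} and of Alon and
Krivelevich~\cite{AK02}, and in the framework of Czumaj and Sohler~\cite{CS05} that
underlies~\cite{PRS}.

\subsection{Our results}

We prove the main theorem of~\cite{PRS} in the following stronger form.

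\begin{theorem}\label{thm:main}
Having Boolean rank at most $d$ can be tested non-adaptively and with one-sided error using
$O\left(d^4\log^2(2d)/\eps^4\right)$ queries.
\end{theorem}

The bound improves on that of~\cite{Bsh23} only in logarithmic factors, and the
contribution is the proof, which is given in full in Section~\ref{sec:Boolean}.
From~\cite{PRS} we take the algorithm, the idea of measuring progress by the columns that
the zeros of a row exclude from a rectangle, and the threshold of order $\eps/d$ on the
fraction of such columns (their \emph{zero-light} rows).

Two changes make the rest of their analysis unnecessary. First, we do not repair $M$. We
write down a union of $d$ rectangles, whose rank is at most $d$ by definition, so there
are no modification rules and no cover to verify. Second, we keep track only of $d$ sets
of columns, and bound a probability for \emph{all} choices of these sets at once. This
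statement can be proved by induction, so no skeletons have to be defined, extracted from
the sample, bounded in size or counted.

\section{Testing the Boolean rank}\label{sec:Boolean}

Let $M$ be a $(0,1)$-matrix with rows $[n]=\{1,\dots,n\}$ and columns $[n']$. We run the
algorithm of~\cite{PRS} with a smaller sample.

\begin{center}
\fbox{\begin{minipage}{5.6in}
\begin{alg}[Testing whether $M$ has Boolean rank at most $d$]\label{alg:test}
\leavevmode
\begin{enumerate}
\item Draw $m=\left\lceil 16d^2\ln(2d)/\eps^2\right\rceil$ independent uniform entries
$(x_1,y_1),\dots,(x_m,y_m)$.
\item Query the submatrix $W$ with rows $\{x_1,\dots,x_m\}$ and columns
$\{y_1,\dots,y_m\}$.
\item Accept if and only if the Boolean rank of $W$ does not exceed $d$.
\end{enumerate}
\end{alg}
\end{minipage}}
\end{center}

\paragraph{Proof Structure.}
Suppose that we try to cover the sampled $1$-entries by $d$ $1$-rectangles, where the
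$i$'th rectangle may only use columns from a given set $B_i$. Pair each $B_i$ with the
rows that have few zeros in it. If $M$ is far from rank $d$, then the resulting rectangles
miss many $1$-entries (Lemma~\ref{lem:missed}). A missed entry can be covered only by
giving some rectangle a row with many zeros in its set $B_i$, and that rectangle then
loses the columns of all these zeros. We assign weights so that this loss more than pays
for the $d$ choices of $i$ (Lemma~\ref{lem:sampling}).

\subsection{Central definitions}

Set $\delta=\eps/(2d)$, and for a row $x$ let $Z(x)=\{y : M[x,y]=0\}$. A \emph{frame} is
any tuple $B=(B_1,\dots,B_d)$ of sets of columns.

\begin{definition}[Missed entries]\label{def:missed}
Given a frame $B$, let $A_i=\{x\in[n] : |B_i\cap Z(x)|\leq \delta n'\}$ for $i\in[d]$.
An entry is {\sf missed} by $B$ if it is a $1$-entry of $M$ that lies outside
$\bigcup_{i=1}^d (A_i\times B_i)$.
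\end{definition}

\begin{definition}[Fitting a frame]\label{def:fit}
A sequence of entries {\sf fits} a frame $B$ if its $1$-entries can be covered by
$1$-rectangles $R_1\times C_1,\dots,R_d\times C_d$ of $M$ such that $C_i\subseteq B_i$ for
every $i\in[d]$.
\end{definition}

\subsection{Frames of matrices far from rank $d$ miss many entries}

\begin{lemma}\label{lem:missed}
If $M$ is $\eps$-far from Boolean rank at most $d$, then every frame misses at least
$\eps nn'/2$ entries.
\end{lemma}

\begin{proof}
The indicator matrix of $\bigcup_{i=1}^d (A_i\times B_i)$ has Boolean rank at most $d$, so
it disagrees with $M$ on at least $\eps nn'$ entries. Each of these is either a missed
entry or a $0$-entry of $M$ in some $A_i\times B_i$. By the choice of the sets $A_i$,
there are at most $d\cdot n\cdot\delta n'=\eps nn'/2$ entries of the second kind.
\end{proof}

\subsection{A sampling lemma}

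The \emph{weight} of a frame $B$ is
\[
w(B)=(2d)^{(|B_1|+\dots+|B_d|)/(\delta n')}.
\]
Thus, deleting more than $\delta n'$ columns from one of the sets $B_i$ divides the weight
by at least $2d$.

\begin{lemma}\label{lem:sampling}
Let $M$ be $\eps$-far from Boolean rank at most $d$. For every $t\geq 0$ and every frame
$B$, a sequence of $t$ independent uniform entries fits $B$ with probability at most
$w(B)(1-\eps/4)^t$.
\end{lemma}

\begin{proof}
We use induction on $t$. The case $t=0$ holds because $w(B)\geq 1$. Let $t\geq 1$, put
$Q=w(B)(1-\eps/4)^{t-1}$, and condition on the first entry $(x,y)$. The other $t-1$
entries remain independent and uniform.
\begin{itemize}
\item \emph{$(x,y)$ is not missed by $B$.} If the sequence fits $B$, then so do its last
$t-1$ entries. By the induction hypothesis, this has probability at most $Q$.

\item \emph{$(x,y)$ is missed by $B$.} Let $I=\{i : y\in B_i\}$, and for $i\in I$ let
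$B^{(i)}$ be the frame obtained from $B$ by replacing $B_i$ with $B_i\setminus Z(x)$.
Since $(x,y)$ is missed, for every $i\in I$ we have $x\notin A_i$, and hence
$w(B^{(i)})\leq w(B)/(2d)$.

Suppose that the sequence fits $B$, and take rectangles as in Definition~\ref{def:fit}.
One of them, say $R_i\times C_i$, contains the $1$-entry $(x,y)$. Then $i\in I$, because
$y\in C_i\subseteq B_i$. Moreover, $C_i\subseteq B_i\setminus Z(x)$, because
$R_i\times C_i$ is a $1$-rectangle and $x\in R_i$. The same rectangles therefore show
that the last $t-1$ entries fit $B^{(i)}$. By the induction hypothesis and a union bound
over $i\in I$, this has probability at most $d\cdot Q/(2d)=Q/2$.
\end{itemize}
By Lemma~\ref{lem:missed}, the second case occurs with probability $p\geq\eps/2$. Hence,
the sequence fits $B$ with probability at most
$(1-p)Q+pQ/2\leq(1-\eps/4)Q=w(B)(1-\eps/4)^t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

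\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:test} is non-adaptive and makes at most
$m^2=O(d^4\log^2(2d)/\eps^4)$ queries. A cover of the $1$-entries of $M$ by $1$-rectangles
restricts to such a cover for $W$, so a matrix of Boolean rank at most $d$ is always
accepted.

Now let $M$ be $\eps$-far from Boolean rank at most $d$. All the sampled entries lie in
$W$, and every $1$-rectangle of $W$ is a $1$-rectangle of $M$. So if the algorithm
accepts, then the sample fits the frame $([n'],\dots,[n'])$, whose weight is
$(2d)^{d/\delta}=(2d)^{2d^2/\eps}$. By Lemma~\ref{lem:sampling}, this has probability at
most
\[
(2d)^{2d^2/\eps}\cdot e^{-\eps m/4}
\;\leq\;(2d)^{2d^2/\eps}\cdot(2d)^{-4d^2/\eps}
\;=\;(2d)^{-2d^2/\eps}\;\leq\;\frac14 . \qedhere
\]
\end{proof}

\end{document}
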